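\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tP}{\overline{\Pi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Power laws for avoiding an interval]{Power laws for avoiding an interval:\\ Kesten's Tauberian theorem without symmetry}
\author{Claude}
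\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a centred L\'evy process is attracted to a stable law of index $\alpha\in(1,2]$, then its probability of avoiding an interval up to time $t$ varies regularly with index $1/\alpha-1$. Kesten proved the converse for symmetric random walks in 1968. We settle the converse without symmetry. For $\alpha=2$ it always holds. For $\alpha<2$ it holds as soon as the two tails of the L\'evy measure are balanced, which is necessary for attraction. Without balance it holds up to multiplicative constants, but not exactly: we construct a process with the zero set of a stable process whose tails do not vary regularly. The main step turns the Tauberian problem into a free boundary problem with a monotone energy. We also prove a converse to the arcsine law for centred processes with balanced, unequal tails. All the theorems apply to random walks.
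\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To condition a Markov process never to enter a set with hitting time $T$, one divides by the survival probability
\begin{equation}\label{eq:surv}
\mP^x(t<T)
\end{equation}
and lets $t$ tend to infinity. The analysis of this limit usually starts from the knowledge that \eqref{eq:surv} decays like a power of $t$. For Brownian motion and an interval, the decay is $t^{-1/2}$.

\smallskip

A process with jumps can cross an interval without touching it. Vysotsky \cite{Vys} showed that the decay is still $t^{-1/2}$ for centred random walks with finite variance. D\"oring, Watson and Wei{\ss}mann \cite{DWW} found the corresponding asymptotics at exponential times for L\'evy processes with finite variance, and used them to construct the conditioned process. Stable processes were treated by D\"oring, Kyprianou and Wei{\ss}mann \cite{DKW}; for index $\alpha>1$ the decay is $t^{1/\alpha-1}$. Iba \cite{Iba1} conditioned a wider class of recurrent processes along random times. In the related penalisation problem he reaches deterministic times by assuming that the resolvent density at the origin varies regularly \cite[Appendix B]{Iba2}. Grzywny, Le\.zaj and Mi\'sta \cite{GLM} estimate \eqref{eq:surv} under scaling assumptions on the characteristic exponent.

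\smallskip

This raises the question of which processes have a regularly varying survival probability. The question is old, because the same property is the Darling--Kac condition \cite{DK} for the occupation time of an interval to have a Mittag-Leffler limit law. Attraction to a stable law of index greater than one is sufficient. Kesten \cite{Kes} proved that it is necessary for symmetric random walks, and Bingham and Hawkes \cite{BH} treated the completely asymmetric case; see also \cite[Section 8.11]{BGT}. As far as we know, the cases in between have remained open. The difficulty is that the survival probability depends on the characteristic exponent through a nonlinear transform. For a symmetric process the exponent is real and the transform gives its distribution function. For a process with one-sided jumps the transform can be inverted explicitly. Neither is true in general.

\smallskip

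In this article we solve the converse problem for arbitrary skewness. We first show that power decay forces the rescaled processes to be relatively compact. We then show that every limit point is stable. For this we continue the inverse of its characteristic exponent into the complex plane, where it solves an obstacle problem, and apply a version of Weiss's monotonicity formula \cite{Wei}. Two other ideas have precedents. The additive structure of the level sets of a characteristic function was used to bound concentration functions by Hal\'asz \cite{Hal} and by Deshouillers, Freiman and Yudin \cite{DFY}. The curve on which an analytically continued exponent is real is central in Kwa\'snicki's work \cite{Kwa} on completely monotone jumps. There the continuation comes from the assumption on the jumps, whereas here it has to be deduced from the survival probability.

\smallskip

We now fix notation and recall the classical facts that we use. General references are Bertoin \cite{Ber} and Bingham, Goldie and Teugels \cite{BGT}.

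\smallskip

\textbf{L\'evy processes:} Throughout, $\xi$ is a real L\'evy process which is not deterministic. Compound Poisson processes and lattice processes are allowed. The law started from $x$ is $\mP^x$, and $\mP=\mP^0$. The characteristic exponent $\Psi$ is defined by $\mE[e^{\ii\theta\xi_t}]=e^{-t\Psi(\theta)}$, the Gaussian coefficient is $\sigma^2$ and the L\'evy measure is $\Pi$. We call $\xi$ \emph{centred} if $\mE|\xi_1|<\infty$ and $\mE\xi_1=0$. For $r>0$ put
\[
\tP_+(r)=\Pi((r,\infty)),\qquad \tP_-(r)=\Pi((-\infty,-r)),\qquad \tP=\tP_++\tP_-,
\]
and
\begin{equation}\label{eq:K}
K(r)=\frac{\sigma^2}{r^2}+\int\Big(1\wedge\frac{x^2}{r^2}\Big)\Pi(\dd x)
=\frac1{r^2}\Big(\sigma^2+2\int_0^r s\,\tP(s)\,\dd s\Big).
\end{equation}
The function $K$ is positive, continuous and nonincreasing, and $r^2K(r)$ is nondecreasing. The tails are \emph{balanced} if
\[
(\mathbf T)\qquad \tP_+(r)-\tP_-(r)=(\beta+o(1))\,\tP(r)\quad\text{as }r\to\infty,\text{ for some }\beta\in[-1,1].
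\]

\textbf{Domains of attraction:} We write $\RV(\delta)$ for the functions that vary regularly at infinity with index $\delta$. The relation $f\asymp g$ means that $f/g$ stays between two positive constants. For $\alpha\in(1,2]$ we write $\xi\in D(\alpha)$ if $\xi_t/c(t)$ converges in law to a nondegenerate $\alpha$-stable variable as $t\to\infty$, for some positive function $c$. The classical criterion (see \cite[Section 8.3]{BGT}) reads
\begin{equation}\label{eq:DOA}
\xi\in D(\alpha)\iff \xi\text{ is centred, }K\in\RV(-\alpha),\text{ and $(T)$ holds if }\alpha<2.
\end{equation}
For $\alpha<2$ the condition on $K$ is equivalent to $\tP\in\RV(-\alpha)$. For $\alpha=2$ it is equivalent to slow variation of the truncated variance.

\smallskip

\textbf{Survival probabilities and occupation times:} Let
\[
G(t)=\int_0^t\mP(|\xi_s|\le1)\,\dd s,\qquad \widehat G(q)=\int_0^\infty e^{-qt}\,\dd G(t).
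\]
Write $T_B$ for the first entrance time of $B$, and $e_q$ for an independent exponential time of rate $q$. Suppose that $\xi$ is recurrent, let $E$ be the smallest closed subgroup of $\mR$ that carries it, and suppose that $(a,b)$ meets $E$. Port and Stone \cite[Sections 17--19]{PS} proved that the limit
\[
h(x)=\lim_{q\searrow0}\widehat G(q)\,\mP^x(e_q<T_{[a,b]}),\qquad x\in E\setminus[a,b],
\]
exists, is finite, and is not identically zero. Fix $x$ with $h(x)>0$ and let $0<\delta<1$. Karamata's Tauberian theorem and the monotone density theorem give
\begin{equation}\label{eq:bridge}
\big(t\mapsto\mP^x(t<T_{[a,b]})\big)\in\RV(-\delta)\iff G\in\RV(\delta).
\end{equation}
Likewise, for $R\in\RV(\delta)$ one has $\mP^x(t<T_{[a,b]})\asymp1/R(t)$ if and only if $G\asymp R$; see \cite[Section 2.10]{BGT}. The right-hand side of \eqref{eq:bridge} is the Darling--Kac condition. We state our results in terms of $G$, which involves no choice of starting point. The theorem of Port and Stone serves only to translate them.

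\section{Main results}\label{sec:main}

Our main theorem makes no assumption on moments or on the smoothness of the law of $\xi$.

\begin{theorem}\label{thm:main}
Let $\xi$ be any nondeterministic L\'evy process.
\begin{enumerate}[(i)]
\item $G\in\RV(1/2)$ if and only if $\xi\in D(2)$.
\item Let $1<\alpha<2$. Then $\xi\in D(\alpha)$ if and only if $G\in\RV(1-1/\alpha)$ and $(T)$ holds.
\end{enumerate}
\end{theorem}

By \eqref{eq:bridge}, a survival probability in $\RV(-1/2)$ is thus equivalent to the central limit theorem. Among processes with balanced tails, every other power law is equivalent to a stable limit theorem. Kesten's theorem is contained in the case $\beta=0$, and the completely asymmetric converse is contained in the case $|\beta|=1$.

\smallskip

Without $(T)$, the survival probability still determines the order of magnitude of the tails.

\begin{theorem}\label{thm:order}
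Let $0<\delta<1$ and $\alpha=1/(1-\delta)$. The following are equivalent.
\begin{enumerate}[(a)]
\item $G\asymp R$ at infinity for some $R\in\RV(\delta)$.
\item $\xi$ is centred and $K\asymp R_1$ at infinity for some $R_1\in\RV(-\alpha)$.
\end{enumerate}
In that case $\alpha\le2$ and $G(t)\asymp t/c(t)$, where $c(t)=\inf\{r:K(r)\le1/t\}$. If $\alpha<2$, then also $\tP\asymp K$ at infinity.
\end{theorem}

The new implication is (a)$\Rightarrow$(b); estimates in the other direction are the subject of \cite{GLM}. For example, the survival probability is of order $t^{-1/2}$ exactly when $\xi$ is centred with finite variance, which is the moment assumption of \cite{DWW,Vys}. For $\alpha\in(1,2)$ it is of order $t^{1/\alpha-1}$ exactly when $\xi$ is centred and $\tP(r)\asymp r^{-\alpha}$.

\smallskip

One might hope that the Darling--Kac condition alone makes the two-sided tail $\tP$ regularly varying, so that only the skewness could fail to converge. This is false.

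\begin{proposition}\label{prop:example}
For every $\alpha\in(1,2)$ there is a centred L\'evy process with continuous transition densities $p_t$ such that
\begin{equation}\label{eq:pt0}
p_t(0)=\frac{\Gamma(1+1/\alpha)}{\pi}\,t^{-1/\alpha}\qquad\text{for all }t>0
\end{equation}
and $G\in\RV(1-1/\alpha)$, while $r^\alpha\,\tP(r)$ is a nonconstant periodic function of $\log r$.
\end{proposition}

The right-hand side of \eqref{eq:pt0} is the value for the symmetric $\alpha$-stable process. The two processes therefore have the same inverse local time at zero in law, and hence the same zero set in law.

\smallskip

The method also applies when the interval is replaced by a half-line. For $\rho\in(0,1)$ and $x>0$, the function $t\mapsto\mP(t<T_{(x,\infty)})$ belongs to $\RV(-\rho)$ if and only if Spitzer's condition
\begin{equation}\label{eq:spitzer}
\lim_{t\to\infty}\frac1t\int_0^t\mP(\xi_s>0)\,\dd s=\rho
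\end{equation}
holds. This is also the condition for the generalised arcsine law \cite[Chapter VI]{Ber}. It holds for every symmetric process, so it cannot imply attraction in general. The converse problem was studied by Emery \cite{Eme}, and positive answers are known in completely asymmetric cases \cite{Don,BH}. For centred processes with balanced tails, any nonzero skewness turns out to be enough.

\begin{theorem}\label{thm:half}
Let $\xi$ be centred and assume $(T)$ with $\beta\ne0$. Then \eqref{eq:spitzer} holds for some $\rho\in(0,1)$ if and only if $\xi\in D(\alpha)$ for some $\alpha\in(1,2]$. The parameters are related by
\begin{equation}\label{eq:zol}
\rho=\frac12+\frac1{\pi\alpha}\arctan\Big(\beta\tan\frac{\pi\alpha}2\Big).
\end{equation}
\end{theorem}

For these processes, a power law for an interval, a power law for a half-line and attraction to a stable law of index greater than one are therefore equivalent.

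\begin{remark}
The three theorems hold for a random walk $(S_n)$, with $\Pi$ replaced by the step distribution and time integrals replaced by sums. Indeed, let $\xi_t=S_{N_t}$ for a unit rate Poisson process $N$. Then
\[
\int_0^\infty e^{-qt}\,\mP(\xi_t\in\cdot)\,\dd t=\sum_{n\ge0}(1+q)^{-n-1}\,\mP(S_n\in\cdot),
\]
so the conditions on $G$ and condition \eqref{eq:spitzer} transfer by the Tauberian theorems quoted above. The criterion \eqref{eq:DOA} is the same for $S$ and $\xi$.
\end{remark}

\begin{remark}
There is no converse for index $\delta=0$: by Lemma \ref{lem:fourier} below, $G$ varies slowly for every symmetric process with $\Psi(\theta)\asymp|\theta|$ near zero. For half-lines we make no claim when $\beta=0$ or when the mean does not exist.
\end{remark}

\section{An explicit example}\label{sec:example}

We prove Proposition \ref{prop:example} by prescribing the inverse of the characteristic exponent. The computation shows that $p_t(0)$ sees only the real part of this inverse, which is also the starting point for the proof of Theorem \ref{thm:main}.

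For small $\varepsilon>0$ and $|\im u|\le3$, the contraction principle gives a unique solution $\chi(u)$ with $|\chi(u)|\le1$ of
\[
\chi=-\log\big(1+\ii\varepsilon\sin(u+\chi)\big).
\]
It is holomorphic and $2\pi$-periodic in $u$, and uniformly in the strip
\begin{equation}\label{eq:chi}
\chi(u)=-\ii\varepsilon\sin u-\varepsilon^2\big(\sin u\cos u+\tfrac12\sin^2u\big)+O(\varepsilon^3).
\end{equation}
For $\theta>0$ define
\[
\zeta(\theta)=\theta e^{\chi(\log\theta)},\qquad \Psi(\theta)=\zeta(\theta)^\alpha,\qquad \Psi(-\theta)=\overline{\Psi(\theta)}.
\]
By construction, $\theta=\zeta\,(1+\ii\varepsilon\sin\log\zeta)$.

We first check that $\Psi$ is a characteristic exponent. Expanding $e^{\alpha\chi}$ in a Fourier series gives $\Psi(\theta)=\sum_{n\in\mZ}c_n\theta^{z_n}$ for $\theta>0$, where $z_n=\alpha+\ii n$ and $|c_n-\mathbf 1_{\{n=0\}}|\le C\varepsilon e^{-2|n|}$. Define $a_n^\pm$ by
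\[
a_n^++a_n^-=-\frac{c_n+\overline{c_{-n}}}{2\,\Gamma(-z_n)\cos(\pi z_n/2)},\qquad
a_n^+-a_n^-=\frac{c_n-\overline{c_{-n}}}{2\ii\,\Gamma(-z_n)\sin(\pi z_n/2)}.
\]
The denominators do not vanish, and by Stirling's formula they decay only polynomially in $|n|$. Also $a^\pm_{-n}=\overline{a^\pm_n}$. Hence the functions
\[
\sum_{n\in\mZ}a_n^\pm x^{-1-z_n}=x^{-1-\alpha}\Big(\frac{-1}{2\,\Gamma(-\alpha)\cos(\pi\alpha/2)}+O(\varepsilon)\Big),\qquad x>0,
\]
are real, and positive for small $\varepsilon$. Take them as the density of $\Pi$ at $\pm x$. The formula
\[
\int_0^\infty(1-e^{\ii\theta x}+\ii\theta x)\,x^{-1-z}\,\dd x=-\Gamma(-z)(-\ii\theta)^z,\qquad1<\re z<2,
\]
shows that $\Psi$ is the exponent of the centred process with L\'evy measure $\Pi$ and no Gaussian part.

Since $\re\Psi(\theta)\asymp|\theta|^\alpha$, this process has continuous densities. In the inversion formula we change the variable from $\theta$ to $\zeta$. As $\arg\zeta(\theta)=O(\varepsilon)$, Cauchy's theorem then lets us move the contour to the positive axis:
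\begin{align*}
p_t(0)=\frac1\pi\re\int_0^\infty e^{-t\Psi(\theta)}\,\dd\theta
&=\frac1\pi\re\int_0^\infty e^{-t\zeta^\alpha}\,\dd\big(\zeta+\ii\varepsilon\zeta\sin\log\zeta\big)\\
&=\frac1\pi\int_0^\infty e^{-t\zeta^\alpha}\,\dd\zeta .
\end{align*}
This is \eqref{eq:pt0}. The inversion formula also gives $|p_t(x)-p_t(0)|\le C|x|t^{-2/\alpha}$, so $G\in\RV(1-1/\alpha)$.

Finally, $r^\alpha\,\tP(r)$ is $2\pi$-periodic in $\log r$. If it were constant, then $\theta^{-\alpha}\re\Psi(\theta)$ would be constant. But with $u=\log\theta$, \eqref{eq:chi} gives
\[
\theta^{-\alpha}\re\Psi(\theta)=1-\varepsilon^2\Big(\alpha\sin u\cos u+\frac{\alpha+\alpha^2}2\sin^2u\Big)+O(\varepsilon^3),
\]
which is not constant for small $\varepsilon$. This proves Proposition \ref{prop:example}.

\section{Proofs}\label{sec:proofs}

The letters $c$ and $C$ denote positive constants that may change from line to line. For a continuous function $f\ge0$ we write $f^*(\theta)=\max_{[0,\theta]}f$, and we abbreviate $\Psi^*=|\Psi|^*$.

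We need three elementary estimates. First,
\begin{equation}\label{eq:KA}
\tfrac17K(1/\theta)\le(\re\Psi)^*(\theta)\le2K(1/\theta),\qquad\theta>0.
\end{equation}
The lower bound follows by averaging $\re\Psi$ over $[0,\theta]$ and using $1-u^{-1}\sin u\ge(1\wedge u^2)/7$. Second, put
\[
J(r)=\frac1r\int_r^\infty K(s)\,\dd s=\frac{\sigma^2}{r^2}+\int_{|x|\le r}\frac{x^2}{r^2}\,\Pi(\dd x)+\int_{|x|>r}\Big(\frac{2|x|}r-1\Big)\Pi(\dd x).
\]
Then $K\le J$, and $J$ is finite exactly when $\xi_1$ is integrable. The L\'evy--Khintchine formula gives
\begin{equation}\label{eq:J}
\Psi^*(\theta)\le2J(1/\theta)\qquad\text{if $\xi$ is centred.}
\end{equation}
Third, \eqref{eq:K} implies
\begin{equation}\label{eq:tail}
\tP(r)\ge K(Nr)-N^{-2}K(r),\qquad N\ge1.
\end{equation}

The zeros of $\re\Psi$ form a discrete subgroup of $\mR$. We fix $\theta_0>0$ such that $\re\Psi>0$ on $(0,2\theta_0]$ and set
\[
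\gamma(q)=\int_0^{\theta_0}\re\frac1{q+\Psi(\theta)}\,\dd\theta .
\]
The following standard lemma allows us to work with $\gamma$ in place of $G$.

\begin{lemma}\label{lem:fourier}
We have $\widehat G\asymp\gamma$ on every interval $(0,q_0]$. If these functions are unbounded near zero, then $\widehat G(q)/\gamma(q)$ has a positive finite limit as $q\searrow0$.
\end{lemma}

\begin{proof}
Both functions are bounded away from zero on $(0,q_0]$. It therefore suffices to find $c_0>0$ such that, for each $\varepsilon>0$,
\begin{equation}\label{eq:Ggamma}
|\widehat G(q)-c_0\gamma(q)|\le\varepsilon\gamma(q)+C_\varepsilon,\qquad q>0.
\end{equation}
Suppose that $\xi$ is not carried by a lattice. Then $0\le\re(q+\Psi)^{-1}\le1/|\Psi|$, and the last function is bounded on compact subsets of $(0,\infty)$. If $f$ is even, continuous and integrable, and its Fourier transform $\hat f$ has compact support, then
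\[
\int_0^\infty e^{-qt}\,\mE f(\xi_t)\,\dd t=\frac1\pi\int_0^\infty\hat f(\theta)\re\frac1{q+\Psi(\theta)}\,\dd\theta .
\]
By continuity of $\hat f$ at zero, this differs from $\hat f(0)\gamma(q)/\pi$ by at most $\varepsilon\gamma(q)+C_{\varepsilon,f}$. The indicator of $[-1,1]$ lies between two such functions whose integrals are arbitrarily close to $2$. This gives \eqref{eq:Ggamma}. If $\xi$ is carried by a lattice of maximal span $d$, the same argument applies directly to
\[
\widehat G(q)=\frac d\pi\int_0^{\pi/d}\sum_{|kd|\le1}\cos(kd\theta)\,\re\frac1{q+\Psi(\theta)}\,\dd\theta.\qedhere
\]
\end{proof}

\subsection{Level sets of the characteristic exponent}

The set on which $|\Psi|$ is small can have many components, and all of them contribute to $\gamma$. We show that they are controlled by the monotone function $\Psi^*$. Recall that $\sqrt{|\Psi|}$ and $\sqrt{\re\Psi}$ are subadditive \cite[Section 7]{BF}.

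\begin{lemma}\label{lem:sub}
Let $f\ge0$ be even and continuous, with $f(0)=0$ and $\sqrt f$ subadditive. Let $D>0$ and $0<\lambda\le f^*(D)$.
\begin{enumerate}[(a)]
\item If $f(D)\le\lambda$, then $f^*\big(D\sqrt{f^*(D)/\lambda}\big)\le4f^*(D)$.
\item The set $\{\theta\in[0,D]:f(\theta)\le\lambda\}$ has measure at most $6D\sqrt{\lambda/f^*(D)}$.
\item If $f^*(ND)>4f^*(D)$ for some $N\ge1$, then $f(D)\ge N^{-2}f^*(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=\sqrt{f^*(D)/\lambda}$. Every point of $[0,sD]$ has the form $jD+u$ with an integer $0\le j\le s$ and $u\in[0,D]$. At such a point $\sqrt f\le s\sqrt\lambda+\sqrt{f^*(D)}=2\sqrt{f^*(D)}$. This proves (a). Part (c) follows from (a) with $\lambda=N^{-2}f^*(D)$.

For (b), use continuity to choose $\theta_j\in[0,D]$ with $\sqrt{f(\theta_j)}=3j\sqrt\lambda$, for all integers $0\le j\le s/3$. On the translate of our set by $\theta_j$ we have $|\sqrt f-3j\sqrt\lambda|\le\sqrt\lambda$. These translates are therefore disjoint. There are at least $s/3$ of them, and they lie in $[0,2D]$.
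\end{proof}

Lower bounds of the type (c) are known; compare \cite{GS}. Now define the nonincreasing function
\[
M(q)=\max_{0\le\theta\le\theta_0}\frac\theta{q+\Psi^*(\theta)}.
\]

\begin{proposition}\label{prop:universal}
For every nondeterministic L\'evy process and $0<q\le1$,
\[
cM(q)\le\gamma(q)\le C+C\int_q^1M(\lambda)\,\frac{\dd\lambda}\lambda .
\]
\end{proposition}

\begin{proof}
If $|\Psi|\le q'$, then $\re(q'+\Psi)^{-1}\ge1/(4q')$. Hence
\begin{equation}\label{eq:low}
\gamma(q')\ge\frac\theta{4q'}\qquad\text{whenever }\theta\le\theta_0\text{ and }\Psi^*(\theta)\le q'.
\end{equation}
Take $q'=q+\Psi^*(\theta)$. Since $\widehat G$ decreases, Lemma \ref{lem:fourier} gives $\gamma(q')\le C\gamma(q)$, and the lower bound follows.

For the upper bound let $E_\lambda=\{\theta\in[0,\theta_0]:|\Psi(\theta)|\le\lambda\}$ and $D=\max E_\lambda$. As $\lambda\searrow0$ we have $D\to0$. For small $\lambda$, therefore, $|\Psi(D)|=\lambda$, and $\mu=\Psi^*(D)$ satisfies $\lambda\le\mu<\Psi^*(\theta_0)/4$. Put $D'=D\sqrt{\mu/\lambda}$. By Lemma \ref{lem:sub}(a), $\Psi^*(D')\le4\mu$, and in particular $D'<\theta_0$. By Lemma \ref{lem:sub}(b),
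\[
|E_\lambda|\le6D\sqrt{\lambda/\mu}=6\lambda D'/\mu\le30\,\lambda M(\lambda).
\]
It remains to note that
\[
\gamma(q)\le\int_0^{\theta_0}\frac{\dd\theta}{q\vee|\Psi(\theta)|}=\int_q^\infty|E_\lambda|\,\frac{\dd\lambda}{\lambda^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Lemma \ref{lem:fourier} and the Tauberian theorem for two-sided bounds \cite[Section 2.10]{BGT}, (a) is equivalent to $\gamma(q)\asymp R(1/q)$ as $q\searrow0$. We may take $R$ continuous, positive and increasing. Put $\ell(q)=qR(1/q)$. This function varies regularly at zero with index $1/\alpha$, so it has an asymptotic inverse $\ell^{-1}$ of index $\alpha$.

\smallskip

\textbf{Step 1:} We show that, near zero, $\gamma(q)\asymp R(1/q)$ if and only if $\Psi^*\asymp\ell^{-1}$.

If $\Psi^*\asymp\ell^{-1}$, then $M(q)\asymp\ell(q)/q$ because $\alpha>1$. Proposition \ref{prop:universal} and Karamata's theorem give $\gamma(q)\asymp R(1/q)$.

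Conversely, assume $\gamma(q)\asymp R(1/q)$. The lower bound of Proposition \ref{prop:universal} gives $M(q)\le CR(1/q)$. Split the integral in the upper bound at $Nq$. For fixed $N>1$ and small $q$ we obtain
\[
cR(1/q)\le M(q)\log N+CN^{-\delta}R(1/q),
\]
with $c$ and $C$ independent of $N$. Taking $N$ large shows that $M(q)\asymp R(1/q)$.

The upper bound on $M$, used at $q=\Psi^*(\theta)$, gives $\theta\le C\ell(\Psi^*(\theta))$. For the reverse inequality, let $\theta_q$ attain the maximum in $M(q)$ and put $q'=q+\Psi^*(\theta_q)$. By \eqref{eq:low},
\[
cR(1/q)\le\theta_q/q'\le4\gamma(q')\le CR(1/q').
\]
Since $\delta>0$, this forces $q'\le Cq$. It also shows that $\theta_q\ge c\ell(q)$. Hence $\Psi^*(c\ell(q))\le Cq$. The two inequalities together say that $\Psi^*\asymp\ell^{-1}$.

\smallskip

\textbf{Step 2:} Let $R_1\in\RV(-\alpha)$. We show that $\Psi^*(1/r)\asymp R_1(r)$ if and only if $\xi$ is centred and $K\asymp R_1$.

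The second statement implies the first by \eqref{eq:KA}, \eqref{eq:J} and Karamata's theorem. Assume the first. Then $K\le CR_1$ by \eqref{eq:KA}, so $\xi_1$ is integrable. Its mean is zero because $\Psi(\theta)=o(\theta)$. Now \eqref{eq:J} gives, for fixed $N>1$ and large $r$,
\[
cR_1(r)\le J(r)\le NK(r)+CN^{1-\alpha}R_1(r),
\]
again with constants independent of $N$. Taking $N$ large yields $K\ge cR_1$.

\smallskip

The two steps, with $R_1(r)=\ell^{-1}(1/r)$, prove the equivalence. They also give $c(t)\asymp1/\ell(1/t)$, that is, $G(t)\asymp t/c(t)$. Since $r^2K(r)$ is nondecreasing, $\alpha\le2$. If $\alpha<2$, then \eqref{eq:tail} with $N$ large gives $\tP\ge cK$, and $\tP\le K$ always holds.
\end{proof}

\subsection{Limit processes}

For $r>0$ let $\Psi_r(\theta)=\Psi(\theta/r)/K(r)$. This is the exponent of the rescaled process $r^{-1}\xi_{t/K(r)}$. Quantities that belong to another L\'evy process $Y$ carry the subscript $Y$.

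\begin{lemma}\label{lem:limit}
Suppose that $\xi$ is centred and $J(r)\le CK(r)$ for large $r$. Then every sequence of values $r\to\infty$ has a subsequence along which $\Psi_r$ converges pointwise to the exponent of a centred L\'evy process $Y$. We call $Y$ a \emph{limit process}. There is $\alpha_0>1$ such that every limit process has the following properties, where limits are taken along the subsequence.
\begin{enumerate}[(a)]
\item $K_Y(s)=\lim K(rs)/K(r)$ for $s>0$, and $K_Y(sx)\le Cs^{-\alpha_0}K_Y(x)$ for $s\ge1$, $x>0$.
\item $\re\Psi_Y(\theta)\ge cK_Y(1/\theta)$ for $\theta>0$.
\item For $q>0$,
\[
\lim rK(r)\,\gamma(qK(r))=\int_0^\infty\re\frac1{q+\Psi_Y(\theta)}\,\dd\theta\in(0,\infty).
\]
\item If $(T)$ holds, then $\tP_{Y,+}-\tP_{Y,-}=\beta\,\tP_Y$ on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we may assume that $J\le CK$ on $[1/\theta_0,\infty)$. There the logarithmic derivative of $rJ(r)=\int_r^\infty K$ is at most $-1/(Cr)$. With $\alpha_0=1+1/C$ we get
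\begin{equation}\label{eq:scal}
K(sr)\le J(sr)\le s^{-\alpha_0}J(r)\le Cs^{-\alpha_0}K(r),\qquad s\ge1,\ r\ge1/\theta_0.
\end{equation}
By \eqref{eq:KA} and Lemma \ref{lem:sub}(c), it follows that
\begin{equation}\label{eq:pointwise}
\re\Psi(\theta)\ge cK(1/\theta)
\end{equation}
for small $\theta>0$, and then by positivity for all $\theta\in(0,\theta_0]$.

Let $\sigma_r^2$ and $\Pi_r$ be the characteristics of the rescaled process, and put $m_r(\dd x)=\sigma_r^2\delta_0(\dd x)+(1\wedge x^2)\Pi_r(\dd x)$. This is a probability measure, and \eqref{eq:scal} gives $m_r(|x|>s)\le Cs^{-\alpha_0}$ for $s\ge1$. Along a subsequence, therefore, $m_r$ converges weakly and $|x|$ is uniformly integrable. With the integrands extended continuously to $x=0$, we have
\[
\Psi_r(\theta)=\int\frac{1-e^{\ii\theta x}+\ii\theta x}{1\wedge x^2}\,m_r(\dd x),\qquad
\frac{K(rs)}{K(r)}=\int\frac{1\wedge(x/s)^2}{1\wedge x^2}\,m_r(\dd x).
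\]
This proves the convergence. Parts (a) and (b) follow from \eqref{eq:scal} and \eqref{eq:pointwise}, and (d) follows from the convergence of the tails at continuity points. Finally,
\[
rK(r)\,\gamma(qK(r))=\int_0^{\theta_0r}\re\frac1{q+\Psi_r(\theta)}\,\dd\theta,
\]
and $\re\Psi_r(\theta)\ge c\theta^{\alpha_0}$ on $[1,\theta_0r]$ by \eqref{eq:scal} and \eqref{eq:pointwise}. Dominated convergence gives (c).
\end{proof}

\subsection{The curve traced by the exponent}\label{sec:curve}

In this subsection and the next, $\Psi$ and $K$ belong to a centred process with exactly balanced tails. That is, for some measure $\Lambda$ on $(0,\infty)$, its L\'evy measure is $\frac{1+\beta}2\Lambda$ on the positive half-line and the reflection of $\frac{1-\beta}2\Lambda$ on the negative half-line. We assume that, for some $1<\alpha_0\le\alpha_1<2$,
\[
(\mathbf W)\qquad cs^{-\alpha_1}\le\frac{K(sr)}{K(r)}\le Cs^{-\alpha_0}\qquad\text{for all }s\ge1,\ r>0.
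\]
Then $\sigma=0$, and $\tP\asymp K\asymp J$ on $(0,\infty)$ by \eqref{eq:tail} and integration. All constants in this subsection depend only on $\beta$ and on the constants in $(W)$. In particular, rescaling space or time does not change them.

Put $k(\theta)=K(1/\theta)$ and
\[
\psi(z)=\int_0^\infty(1-e^{\ii zx}+\ii zx)\,\Lambda(\dd x),\qquad\im z\ge0.
\]
This function is holomorphic in the open upper half-plane and real on the imaginary axis. On the real line write $\psi=A+\ii B$. Then
\[
\Psi=A+\ii\beta B .
\]
Differentiation under the integral gives $\psi'(0)=0$ and, with $d=|z-z'|$,
\begin{equation}\label{eq:holder}
|\psi'(z)-\psi'(z')|\le\int_0^\infty x\,(2\wedge xd)\,\Lambda(\dd x)\le Ck(d)/d .
\end{equation}
So $\psi'$ is locally H\"older continuous with exponent $\alpha_0-1$, and $|\psi(z)|\le Ck(|z|)$.

The important point is that
\begin{equation}\label{eq:Bprime}
B'(\theta)=\int_0^\infty(1-\cos\theta x)\,x\,\Lambda(\dd x)
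\end{equation}
is itself the real part of a characteristic exponent, with L\'evy measure $x\Lambda(\dd x)$. The function \eqref{eq:K} for this measure lies between $r\tP(r)$ and $rJ(r)$. It is thus comparable to $rK(r)$, which decays at least like $r^{1-\alpha_0}$ in the sense of $(W)$. Applying \eqref{eq:KA} and Lemma \ref{lem:sub}(c) to $A$ and to $B'$, and using \eqref{eq:holder} for $A'$, we obtain
\begin{equation}\label{eq:AB}
A(\theta)\asymp B(\theta)\asymp k(\theta),\qquad B'(\theta)\asymp k(\theta)/\theta,\qquad|A'(\theta)|\le CB'(\theta),\qquad\theta>0.
\end{equation}

Assume now that $\beta>0$. By \eqref{eq:AB}, the curve $\Gamma=\Psi(\mR)$ is a graph over the imaginary axis:
\[
\Gamma=\{g(y)+\ii y:y\in\mR\},
\]
where $g$ is even, $g(0)=0$, $g(y)\ge c|y|$, and $g$ is Lipschitz with some constant $L\ge1$. Let
\[
\Gamma_+=\Psi((0,\infty)),\qquad\Omega=\{w:\im w>0,\ \re w>g(\im w)\}.
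\]
Thus $\Omega$ is the simply connected region between $\Gamma_+$ and the positive axis. Each $w\in\overline\Omega\setminus\{0\}$ is joined to the positive axis by a segment of direction $2L-\ii$, which we call the \emph{cross-cut} from $w$. It lies in $\overline\Omega$ and meets $\Gamma$ at most at $w$. Its length is at most $C|w|$, and all its points have modulus comparable to $|w|$.

For $w\notin\Gamma$ define the holomorphic functions
\[
F_0(w)=\int_\mR\frac{\dd\theta}{\Psi(\theta)-w},\qquad
F_1(w)=\int_0^\infty\Big(\frac1{\Psi(\theta)-w}-\frac1{\Psi(-\theta)-w}\Big)\frac{\dd\theta}\theta .
\]
For real $w\neq0$, the value $F_0(w)$ is real and $F_1(w)$ is purely imaginary. The function $F_1$ is needed only in Section \ref{sec:half}.

\begin{lemma}\label{lem:cauchy}
Let $\beta>0$ and $j\in\{0,1\}$. Then $F_j$ extends continuously to $\Gamma_+$ from the left and from the right, and
\[
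F_j^{\mathrm{left}}(\Psi(\theta))-F_j^{\mathrm{right}}(\Psi(\theta))=\frac{2\pi\ii}{\theta^j\Psi'(\theta)},\qquad\theta>0.
\]
If $w\notin\Gamma$ and $|w|=k(s)$, then $|F_j(w)|\le Cs^{1-j}/|w|$.
\end{lemma}

\begin{proof}
Near a point of $\Gamma_+$, the function $F_j$ is the sum of a holomorphic function and a Cauchy integral over a $C^1$ arc. The arc is oriented upwards and the density $\varrho(\theta)=1/(\theta^j\Psi'(\theta))$ is H\"older continuous. The first assertion is therefore the Sokhotski--Plemelj theorem \cite[Chapter 2]{Mus}.

For the bound, rescale so that $s=|w|=1$. Choose $N$, depending only on our constants, such that $|\Psi(\theta)|\le1/2$ for $|\theta|\le1/N$ and $|\Psi(\theta)|\ge2$ for $|\theta|\ge N$. By $(W)$, these two ranges of $\theta$ contribute at most a constant. On $[1/N,N]$ let $\theta_*$ minimise $|\Psi(\theta)-w|$. Then
\[
|\Psi(\theta)-w|\ge\tfrac12|\Psi(\theta)-\Psi(\theta_*)|\ge c|\theta-\theta_*|.
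\]
By \eqref{eq:holder}, replacing $\varrho(\theta)$ by $\varrho(\theta_*)$ in $\int_{1/N}^N\varrho\,\Psi'(\Psi-w)^{-1}\dd\theta$ causes a bounded error. What remains is $\varrho(\theta_*)$ times an increment of $\log(\Psi-w)$. The real part of this increment is bounded by the choice of $N$. Its imaginary part is at most $2\pi$ in modulus, because the graph $\Gamma$ misses one of the two horizontal rays from $w$. The arc $\Psi([-N,-1/N])$ is treated in the same way.
\end{proof}

\subsection{A monotonicity formula}

The next proposition is the core of the article.

\begin{proposition}\label{prop:rigid}
Let $1<\alpha<2$. Consider a centred L\'evy process with exactly balanced tails and $K(r)\asymp r^{-\alpha}$ on $(0,\infty)$. If
\[
q^{1-1/\alpha}\int_\mR\frac{\dd\theta}{q+\Psi(\theta)}
\]
does not depend on $q>0$, then the process is strictly $\alpha$-stable.
\end{proposition}

\begin{proof}
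Multiplying the process by a nonzero constant, we may assume that $\beta\ge0$ and
\begin{equation}\label{eq:norm}
\int_\mR\frac{\dd\theta}{q+\Psi(\theta)}=\int_\mR\frac{\dd\theta}{q+|\theta|^\alpha},\qquad q>0.
\end{equation}

Suppose first that $\beta=0$, which is the case covered by Kesten's theorem. Then $\Psi$ is real and $C^1$. Uniqueness of Stieltjes transforms gives $|\{\theta>0:\Psi(\theta)\le\lambda\}|=\lambda^{1/\alpha}$ for all $\lambda>0$. If $\Psi'(\theta_1)=0$ for some $\theta_1>0$, then $\varepsilon^{-1}|\{\theta>0:|\Psi(\theta)-\Psi(\theta_1)|\le\varepsilon\}|\to\infty$ as $\varepsilon\searrow0$. This is impossible since $\Psi(\theta_1)>0$. Hence $\Psi$ increases on $(0,\infty)$, and so $\Psi(\theta)=|\theta|^\alpha$. From now on let $\beta>0$.

\smallskip

\textbf{Step 1:} We continue the inverse of $\Psi$ from $\Gamma_+$ into $\Omega$.

For $w\notin[0,\infty)$ let
\[
F_*(w)=\int_\mR\frac{\dd\theta}{|\theta|^\alpha-w}=\frac{2\pi}{\alpha\sin(\pi/\alpha)}(-w)^{1/\alpha-1}.
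\]
By \eqref{eq:norm}, $F_0=F_*$ on the negative axis, and hence everywhere to the left of $\Gamma$. On $\Omega$ define $\phi=(F_*-F_0)/(2\pi\ii)$. By Lemma \ref{lem:cauchy}, $\phi$ extends continuously to $\overline\Omega\setminus\{0\}$, with
\begin{equation}\label{eq:phi}
|\phi(w)|\le C|w|^{1/\alpha-1},\qquad\phi(\Psi(\theta))=1/\Psi'(\theta).
\end{equation}
On the positive axis $F_0$ is real, and the boundary value of $F_*$ from above has imaginary part $2\pi\alpha^{-1}w^{1/\alpha-1}$. So $\re\phi(w)=\alpha^{-1}w^{1/\alpha-1}$ there.

Let $\Phi(w)=\int_0^w\phi$, where we integrate along the positive axis and then along the cross-cut. Then $\Phi$ is holomorphic in $\Omega$ and $C^1$ on $\overline\Omega\setminus\{0\}$. It satisfies $|\Phi(w)|\le C|w|^{1/\alpha}$ and
\begin{equation}\label{eq:Phi}
\Phi(\Psi(\theta))=\theta\quad(\theta>0),\qquad\re\Phi(w)=w^{1/\alpha}\quad(w>0).
\end{equation}
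For small $c>0$, the harmonic function $\re(\Phi(w)-cw^{1/\alpha})$ is nonnegative on $\partial\Omega$. It grows sublinearly, whereas $\re w\asymp|w|$ in $\Omega$. Add $\varepsilon\re w$, apply the minimum principle, and let $\varepsilon\searrow0$. This shows that the function is nonnegative in $\Omega$. Therefore
\begin{equation}\label{eq:Phisize}
\re\Phi(w)\asymp|\Phi(w)|\asymp|w|^{1/\alpha}\qquad\text{on }\overline\Omega\setminus\{0\}.
\end{equation}

\smallskip

\textbf{Step 2:} We introduce a differential form on $\Omega$ and on the quadrant $Q=\{\re z>0,\ \im z>0\}$.

On each of the two domains we consider three holomorphic functions $z$, $V$, $P$ with $\dd P=V\dd z$:
\[
\begin{array}{llll}
\text{on }Q:& z\text{ is the coordinate},& V=\psi(z),& P=\int_0^z\psi(z')\,\dd z';\\[4pt]
\text{on }\Omega:& z=\Phi(w),& V=w,& P=\int_0^ww'\phi(w')\,\dd w'.
\end{array}
\]
In both cases $\re z>0$, so we can write $z=e^{\tau+\ii\varphi}$ with $|\varphi|<\pi/2$. Put $\nu=1+\alpha$ and
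\[
u=e^{-\nu\tau}\re P,\qquad u_1=e^{-\nu\tau}\re(zV-\nu P),\qquad u_2=-e^{-\nu\tau}\im(zV).
\]
These functions are bounded, by \eqref{eq:phi}, \eqref{eq:Phisize} and $|\psi(z)|\le C|z|^\alpha$. Define
\[
\omega=\tfrac12\big(u_1^2+\nu^2u^2-u_2^2\big)\,\dd\varphi-u_1u_2\,\dd\tau .
\]
We write $\omega_Q$ and $\omega_\Omega$ for the two versions. Both are smooth in the interior and continuous up to the boundary, away from the origin.

Wherever $\dd z\ne0$, we may use $(\tau,\varphi)$ as local coordinates. In these coordinates $u_1=\partial_\tau u$ and $u_2=\partial_\varphi u$. Harmonicity of $\re P=e^{\nu\tau}u$ reads
\[
\partial_\tau^2u+2\nu\,\partial_\tau u+\nu^2u+\partial_\varphi^2u=0 .
\]
Consequently
\begin{equation}\label{eq:domega}
\dd\omega=u_1\big(\partial_\tau^2u+\nu^2u+\partial_\varphi^2u\big)\,\dd\tau\wedge\dd\varphi=-2\nu\,u_1^2\,\dd\tau\wedge\dd\varphi .
\end{equation}
The identity between the outer terms extends by continuity to the isolated zeros of $\dd z$. Since $z$ is holomorphic, $\dd\tau\wedge\dd\varphi$ is a nonnegative multiple of the area element. In particular, we do not need to know that $\Phi$ is injective.

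We next restrict $\omega$ to the boundary curves.
\begin{enumerate}[(1)]
\item On the imaginary side of $Q$, both $P$ and $zV$ are purely imaginary. Thus $u_1=0$ and $\dd\varphi=0$, so $\omega_Q=0$.
\item Compare the point $\theta>0$ of $\partial Q$ with the point $\Psi(\theta)$ of $\partial\Omega$. At both, $z=\theta$, $\re V=A(\theta)$ and $\re P=\int_0^\theta A$. So $u_1$ has the same value at both. The imaginary part of $V$ is $B(\theta)$ at the first point and $\beta B(\theta)$ at the second. As $\dd\varphi=0$ along both curves, $\omega_\Omega=\beta\,\omega_Q$ in the parameter $\theta$.
\item On the real side of $\Omega$, put $x=\re z$. By \eqref{eq:Phi}, $V=x^\alpha$, and hence $\re P=x^\nu/\nu$. It follows that $u=\nu^{-1}\cos^\nu\varphi$, $u_1=0$ and $u_2=-\cos^\alpha\varphi\,\sin\varphi$. So along this side $\omega_\Omega=\dd H(\varphi)$, where
\[
H(\varphi)=\frac12\int_0^\varphi\cos^{2\alpha}s\,\cos2s\,\dd s .
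\]
\end{enumerate}

\smallskip

\textbf{Step 3:} We obtain a monotone quantity.

For $r>0$ let $C_r$ be the quarter circle from $r$ to $\ii r$. Let $w_r$ be the real endpoint of the cross-cut from $\Psi(r)$, and let $\Sigma_r$ be this cross-cut, oriented from $w_r$ to $\Psi(r)$. Define
\[
\cW(r)=\beta\int_{C_r}\omega_Q+\int_{\Sigma_r}\omega_\Omega+H(\arg\Phi(w_r)).
\]
This function is bounded, because $u,u_1,u_2$ are bounded and $|\dd z/z|\le C|\dd w|/|w|$ on $\overline\Omega\setminus\{0\}$.

Let $r<r'$. Apply Stokes' theorem to $\beta\omega_Q$ on the part of $Q$ between $C_r$ and $C_{r'}$, and to $\omega_\Omega$ on the part of $\Omega$ between $\Sigma_r$ and $\Sigma_{r'}$, and add the results. The two curves in (2) are traversed in opposite directions, so their contributions cancel. By (1) and (3), the remaining boundary terms add up to $\cW(r')-\cW(r)$. Now use \eqref{eq:domega} and discard the area integral over $\Omega$, which has a sign. We get
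\begin{equation}\label{eq:weiss}
\cW(r)-\cW(r')\ge2\nu\beta\iint_{Q\cap\{r<|z|<r'\}}u_1^2\,\dd\tau\,\dd\varphi .
\end{equation}
In particular, $\iint_Qu_1^2\,\dd\tau\,\dd\varphi<\infty$.

\smallskip

\textbf{Step 4:} We show that $\cW$ has the same limit at zero and at infinity.

The functions $\psi^{(r)}(z)=r^{-\alpha}\psi(rz)$ satisfy all our hypotheses, including \eqref{eq:norm}, with the same constants. We mark the associated objects with the superscript $(r)$. Then $\Phi^{(r)}(w)=r^{-1}\Phi(r^\alpha w)$, and so $\cW(r)=\cW^{(r)}(1)$.

Take a sequence of values of $r$ that tends to zero or to infinity. By \eqref{eq:holder}, along a subsequence $\psi^{(r)}$ converges to a function $\psi^\circ$, locally uniformly on $\overline Q$. The integral of $(u_1^{(r)})^2$ over a fixed annulus in $Q$ is the integral of $u_1^2$ over that annulus dilated by $r$. It tends to zero by Step 3. Hence the holomorphic function $z\psi^\circ-\nu P^\circ$ has zero real part. It vanishes at the origin, so it vanishes identically, and $\psi^\circ$ is a multiple of $z^\alpha$. Moreover, $\psi^\circ$ is real on the imaginary axis and has positive real part on the positive axis. Thus
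\[
\psi^\circ(z)=-b\,(-\ii z)^\alpha\qquad\text{for some }b>0.
\]
By dominated convergence, the corresponding exponent $\Psi^\circ$ satisfies \eqref{eq:norm}. For $\Psi^\circ$, the left-hand side of \eqref{eq:norm} is $b^{-1/\alpha}$ times a quantity that depends only on $\alpha$, $\beta$ and $q$. So $b$ is determined by $\alpha$ and $\beta$. The limit $\psi^\circ$ is therefore the same for all subsequences, and the same at zero and at infinity.

It remains to pass to the limit in $\cW^{(r)}(1)$. The integral over $C_1$ converges by uniform convergence. We have $\Psi^{(r)}\to\Psi^\circ$ locally uniformly and $|\Psi^{(r)}(\theta)|\ge c|\theta|^\alpha$. So $F_0^{(r)}\to F_0^\circ$ locally uniformly off the curve $\Gamma^\circ$. The segments $\Sigma_1^{(r)}$ converge to $\Sigma_1^\circ$, which meets $\Gamma^\circ$ only at its upper endpoint. Parametrise these segments linearly by $[0,1]$. By \eqref{eq:phi} and dominated convergence, $\phi^{(r)}$, $\Phi^{(r)}$ and $P^{(r)}$ converge at every parameter value in $[0,1)$. The bounds \eqref{eq:phi} and \eqref{eq:Phisize} are uniform in $r$, so bounded convergence gives $\cW^{(r)}(1)\to\cW^\circ(1)$.

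\smallskip

Thus $\cW(0+)=\cW(\infty)$, and \eqref{eq:weiss} shows that $u_1=0$ on $Q$. As in Step 4, it follows that $\psi$ is a multiple of $z^\alpha$. The process is therefore strictly $\alpha$-stable.
\end{proof}

\begin{remark}
The following picture, which the proof does not use, explains the choice of $\cW$. In the plane $z=x+\ii y$, the two functions $\re P$ fit together across the positive axis, where their normal derivatives differ by the factor $\beta$. Along the unknown curve $\Phi((0,\infty))$, the resulting function meets $x^\nu/\nu$ with matching gradient. This is an obstacle problem in a medium with two conductivities, and $-\cW$ plays the role of the Weiss energy \cite{Wei}. Balance of the tails is what makes the ratio of the conductivities constant.
\end{remark}

\subsection{Proof of the Tauberian theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $1<\alpha\le2$. By Lemma \ref{lem:fourier} and Karamata's Tauberian theorem, $G\in\RV(1-1/\alpha)$ if and only if $\gamma$ varies regularly at zero with index $1/\alpha-1$.

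For the classical direction, suppose that $\xi\in D(\alpha)$. By \eqref{eq:DOA}, Lemma \ref{lem:limit} applies and every limit process is strictly $\alpha$-stable. Lemma \ref{lem:limit}(c) then gives $\gamma(qK(r))/\gamma(K(r))\to q^{1/\alpha-1}$ as $r\to\infty$. Since $K$ is continuous and tends to zero, $\gamma$ varies regularly. For $\alpha<2$, condition $(T)$ is part of \eqref{eq:DOA}.

Conversely, let $G\in\RV(1-1/\alpha)$, and assume $(T)$ if $\alpha<2$. By Theorem \ref{thm:order}, $\xi$ is centred and $K$ is comparable to a function in $\RV(-\alpha)$. Hence Lemma \ref{lem:limit} applies. Let $Y$ be a limit process. By part (a) of that lemma, $K_Y(1)=1$ and $K_Y(s)\asymp s^{-\alpha}$ on $(0,\infty)$. By part (c) and the regular variation of $\gamma$,
\begin{equation}\label{eq:const}
q^{1-1/\alpha}\int_0^\infty\re\frac1{q+\Psi_Y(\theta)}\,\dd\theta\qquad\text{does not depend on }q>0.
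\end{equation}
We claim that $K_Y(s)=s^{-\alpha}$. For $\alpha<2$ this follows from Lemma \ref{lem:limit}(d) and Proposition \ref{prop:rigid}.

Let $\alpha=2$. The nondecreasing function $s^2K_Y(s)$ has positive finite limits $v_0^2$ at zero and $v_\infty^2$ at infinity. These are the Gaussian coefficient and the variance of $Y$. Thus $\Psi_Y(\theta)/\theta^2$ tends to $v_0^2/2$ as $\theta\to\infty$ and to $v_\infty^2/2$ as $\theta\to0$. The expression in \eqref{eq:const} equals
\[
\int_0^\infty\re\frac1{1+\Psi_Y(\sqrt q\,\theta)/q}\,\dd\theta .
\]
By Lemma \ref{lem:limit}(b) and dominated convergence, it tends to $\pi/(\sqrt2\,v_0)$ as $q\to\infty$ and to $\pi/(\sqrt2\,v_\infty)$ as $q\searrow0$. Hence $v_0=v_\infty$, which proves the claim.

The claim holds for every limit process, so $K(rs)/K(r)\to s^{-\alpha}$ as $r\to\infty$. Now \eqref{eq:DOA} gives $\xi\in D(\alpha)$.
\end{proof}

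\section{Extension to half-lines}\label{sec:half}

The Darling--Kac condition prescribed the real part of $\Psi^{-1}$ on the positive axis. Spitzer's condition prescribes its argument. The free boundary then becomes a ray, and separation of variables replaces the monotonicity formula.

\begin{proof}[Proof of Theorem \ref{thm:half}]
If $\xi\in D(\alpha)$, then $\mP(\xi_t>0)$ converges to the positivity parameter of the stable limit. This parameter is given by Zolotarev's formula \eqref{eq:zol}; see \cite[Section VIII.1]{Ber}. For the converse, assume \eqref{eq:spitzer}. Since $\mP(\xi_t=0)\to0$, we may replace $\xi$ by $-\xi$ if necessary and suppose that $\beta>0$.

\smallskip

\textbf{Step 1:} We show that Lemma \ref{lem:limit} applies.

Let $m(r)=\int_{|x|>r}x\,\Pi(\dd x)$. Integration by parts and $(T)$ give
\[
m(r)=(\beta+o(1))\int_{|x|>r}|x|\,\Pi(\dd x)\ge cr\,(J(r)-K(r))
\]
for large $r$. Suppose that $J(r)/K(r)\to\infty$ along a sequence $r\to\infty$. Then $rK(r)/m(r)\to0$ along this sequence. If we remove from $\xi$ the jumps of modulus greater than $r$, the value at time $t$ has mean $-tm(r)$ and variance at most $tr^2K(r)$. By Chebyshev's inequality,
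\[
\mP(\xi_t>0)\le tK(r)+\frac{r^2K(r)}{t\,m(r)^2}=\Big(s+\frac1s\Big)\frac{rK(r)}{m(r)}\qquad\text{for }t=\frac{sr}{m(r)}.
\]
So the average in \eqref{eq:spitzer} tends to zero along the times $r/m(r)\to\infty$. This contradicts $\rho>0$. Hence $J\le CK$ at infinity.

\smallskip

\textbf{Step 2:} We dispose of the Gaussian case.

Let $Y$ be a limit process. The characteristic function $q/(q+\Psi_r)$ of $r^{-1}\xi_{e_{qK(r)}}$ converges to that of $Y_{e_q}$. The latter is integrable by Lemma \ref{lem:limit}(a) and (b), so $Y_{e_q}$ has a density. By \eqref{eq:spitzer}, the Abelian theorem and Fourier inversion,
\begin{equation}\label{eq:rho}
\rho=\mP(Y_{e_q}>0)=\frac12+\frac1\pi\int_0^\infty\im\frac q{q+\Psi_Y(\theta)}\,\frac{\dd\theta}\theta,\qquad q>0.
\end{equation}
By Lemma \ref{lem:limit}(d), $\im\Psi_Y(\theta)=\beta\int(\theta x-\sin\theta x)\Lambda(\dd x)$ for a measure $\Lambda$ on $(0,\infty)$. This is positive for $\theta>0$ unless $\Lambda=0$. Thus $\rho\le1/2$, with equality exactly when $Y$ is a Brownian motion. If $\rho=1/2$, then every limit process has $K_Y(s)=s^{-2}$, and $\xi\in D(2)$ by \eqref{eq:DOA}.

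Now let $\rho<1/2$, so that no limit process is a Brownian motion. Put $v(r)=r^2K(r)$. We claim that, for some $N$, we have $v(Nr)\ge2v(r)$ for all large $r$. Otherwise there are $r_n\ge n$ with $v(4^{n^2}r_n)<2v(r_n)$. Cut $[r_n,4^{n^2}r_n]$ into $n$ intervals whose endpoints have ratio $4^n$. On one of them $v$ grows by a factor of at most $2^{1/n}$. A limit process along the geometric midpoints of these intervals has $s^2K_Y(s)=1$ for all $s$. By \eqref{eq:K} it is a Brownian motion, which is a contradiction.

By the claim and Lemma \ref{lem:limit}(a), every limit process satisfies $(W)$. We fix one, and use the notation of Section \ref{sec:curve} for it.

\smallskip

\textbf{Step 3:} We continue $\Psi$ to a sector.

By \eqref{eq:rho}, $F_1(w)=\pi\ii(1-2\rho)/w$ on the negative axis, and hence everywhere to the left of $\Gamma$. On $\Omega$ put
\[
\phi(w)=\frac1{2\pi\ii}\Big(\frac{\pi\ii(1-2\rho)}w-F_1(w)\Big).
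\]
By Lemma \ref{lem:cauchy}, $\phi$ is continuous on $\overline\Omega\setminus\{0\}$, with $|\phi(w)|\le C/|w|$ and $\phi(\Psi(\theta))=1/(\theta\Psi'(\theta))$. It is real on the positive axis. So $\phi$ has a primitive $Z$ with $Z(\Psi(\theta))=\log\theta$, and $\im Z$ takes a constant value $-\eta$ on the positive axis. Integration along cross-cuts shows that $\im Z$ is bounded.

Let $\Theta$ map $\Omega$ conformally onto the strip $\{-1<\im\zeta<0\}$, sending $0$ to $-\infty$ and $\infty$ to $+\infty$. By Carath\'eodory's theorem, $\Theta$ extends homeomorphically to the boundary, and it maps $\Gamma_+$ increasingly onto the real line. The bounded harmonic functions $\im Z$ and $\eta\im\Theta$ have the same boundary values, so $Z-\eta\Theta$ is a real constant. Since $Z$ increases along $\Gamma_+$, we have $\eta>0$.

Thus $Z^{-1}$ is continuous on the strip $\{-\eta\le\im\zeta\le0\}$. In the interior it is holomorphic with positive imaginary part. It is real on the lower edge, and on the upper edge $Z^{-1}(\tau)=\Psi(e^\tau)$.

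\smallskip

\textbf{Step 4:} We separate variables.

On $\mR\times[-\eta,\pi/2]$ define real functions $f_1,f_2$ by
\[
(f_1+\ii f_2)(\tau,\varphi)=
\begin{cases}
Z^{-1}(\tau+\ii\varphi)&\text{if }\varphi\le0,\\
(\re\psi+\ii\beta\im\psi)(e^{\tau+\ii\varphi})&\text{if }\varphi\ge0.
\end{cases}
\]
The two definitions agree at $\varphi=0$, so both functions are continuous. The function $f_2$ vanishes on both edges. It is nonnegative, because
\[
\im\psi(x+\ii y)=\int_0^\infty(xs-e^{-ys}\sin xs)\,\Lambda(\dd s)\ge0\qquad\text{for }x,y\ge0.
\]
Let $\varsigma(\varphi)=1$ for $\varphi<0$ and $\varsigma(\varphi)=1/\beta$ for $\varphi>0$. The Cauchy--Riemann equations give
\begin{equation}\label{eq:CR}
\partial_\tau f_1=\varsigma\,\partial_\varphi f_2,\qquad\partial_\varphi f_1=-\varsigma\,\partial_\tau f_2\qquad(\varphi\ne0).
\end{equation}

Consider the Sturm--Liouville problem $-(\varsigma y')'=\lambda^2\varsigma y$ on $[-\eta,\pi/2]$ with Dirichlet boundary conditions. Its eigenvalues $0<\lambda_1^2<\lambda_2^2<\cdots$ are simple, and its eigenfunctions $y_n$ form an orthogonal basis of $L^2(\varsigma\,\dd\varphi)$. We take $\lambda_n>0$ and $y_1$ positive in the interior. The derivative of $y_1$ does not vanish at the endpoints, so $|y_n|\le C_ny_1$. Put
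\[
a_n(\tau)=\int_{-\eta}^{\pi/2}f_2(\tau,\varphi)\,y_n(\varphi)\,\varsigma(\varphi)\,\dd\varphi .
\]
Use \eqref{eq:CR} and integrate by parts. There are no boundary terms, since $y_n$ and $f_2$ vanish on the edges, and $f_1$, $f_2$, $y_n$, $\varsigma y_n'$ are continuous at $\varphi=0$. In the sense of distributions in $\tau$ we obtain
\[
a_n'=\int f_1\,y_n'\,\dd\varphi,\qquad a_n''=-\int f_2\,(\varsigma y_n')'\,\dd\varphi=\lambda_n^2a_n .
\]
Hence $a_n$ is a linear combination of $e^{\lambda_n\tau}$ and $e^{-\lambda_n\tau}$. As $f_2\ge0$, we have $|a_n(\tau)|\le C_na_1(\tau)\le C_n'e^{\lambda_1|\tau|}$ on $\mR$. This forces $a_n=0$ for $n\ge2$.

It follows that $\beta B(\theta)=f_2(\log\theta,0)$ is a linear combination of $\theta^{\lambda_1}$ and $\theta^{-\lambda_1}$. Since $B(0)=0$, it is a multiple of $\theta^{\lambda_1}$. By \eqref{eq:Bprime} and the uniqueness of the L\'evy--Khintchine representation, $B$ determines $\Lambda$. Comparing $\Lambda$ with its dilations, we conclude that $\Lambda((r,\infty))$ is a multiple of $r^{-\lambda_1}$. So $Y$ is strictly stable with skewness $\beta$ and index $\alpha=\lambda_1$, and $(W)$ shows that $1<\alpha<2$.

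\smallskip

By \eqref{eq:rho}, this index satisfies \eqref{eq:zol}. For $\beta>0$ the right-hand side of \eqref{eq:zol} is strictly increasing in $\alpha\in(1,2)$. Hence all limit processes have the same index $\alpha$. By Lemma \ref{lem:limit}(a) we get $K\in\RV(-\alpha)$, and \eqref{eq:DOA} gives $\xi\in D(\alpha)$.
\end{proof}

\end{document}
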